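\documentclass[centertags, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\mr}{{\mathbb R}}
\newcommand{\mn}{{\mathbb N}}
\newcommand{\sph}{{\mathbb S}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\hm}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Limit shapes of sections of convex bodies]{On limit shapes of parallel sections of convex bodies and an application to typical bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sections of an arbitrary convex body in $\mr^n$, taken parallel to a supporting hyperplane and rescaled to diameter one, converge to a possibly degenerate ellipsoid for almost every direction with respect to the first area measure. This answers a question of Feldman, who asked whether convergence can fail at all boundary points.

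For a typical body in the sense of Baire category, the points of convergence form a set of Hausdorff dimension exactly $1$, and their normals a set of dimension exactly $n-2$. At almost every boundary point of such a body, every convex shape is a limit of rescaled sections. This strengthens results of Melzak and of B\'ar\'any and Schneider.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Does every convex body have a boundary point at which its small sections settle down to a definite shape?} To make this precise, let $K\subset\mr^n$, $n\geq 3$, be a convex body with support function $h_K$, and let $u$ be a unit vector. We consider the sections
\begin{equation}\label{eq:sec}
K(u,t)=\{x\in K : x\cdot u=h_K(u)-t\}
\end{equation}
up to translations and dilations, and let $t\downarrow 0$. At a smooth point of positive curvature these shapes converge to an ellipsoid, the Dupin indicatrix. At a vertex of a polytope they are eventually constant.

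In general the sections can behave much worse. Melzak \cite{Melzak} found convex surfaces with a \emph{$p$-universal} point, where every plane convex shape is the limit of some sequence of parallel sections. B\'ar\'any and Schneider \cite{BS} took up the question of how many such points a body can have, and found a dense set of them on the typical body. Recently, Feldman \cite{Feldman} showed that the limit shapes in a given direction form a continuum, and that every continuum of shapes occurs. He calls a point \emph{boring} if there is only one limit shape, and he asks \cite[Question 8.2]{Feldman} whether every body has a boring point, or whether all boundary points can be non-boring. He also asks what happens for typical bodies.

The theorem of Busemann, Feller and Alexandrov on second derivatives of convex functions (see \cite[Section 2.6]{Schneider}) does not decide these questions. It gives no information about the shape of the sections at a point where all curvatures vanish, and by a theorem of Zamfirescu \cite{Zam} almost all boundary points of a typical body are of this kind. In fact, we will see that almost every boundary point of a typical body is $p$-universal, and that the same holds for almost every normal direction. So boring points cannot be found by means of either of the two Lebesgue measures.

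We will find them by means of the first area measure. With respect to this measure almost every direction is boring, whatever the body, and the limit is an ellipsoid, which degenerates to a segment on the singular part of the measure. It follows that the boring points have Hausdorff dimension at least $1$ and the boring directions at least $n-2$. Typical bodies attain both bounds. They also show that no other area measure would do, and that degenerate limits cannot be avoided.

Section 2 fixes the notation and computes the limit shapes in some model cases. The results on arbitrary bodies are stated in Section 3, and the main one is proved in Section 4. Section 5 deals with typical bodies.

\section{Preliminaries about sections and their shapes}

Throughout, $n\geq3$, $B$ is the closed unit ball of $\mr^n$, $\sph$ is the unit sphere, and $\sigma$ is its surface measure. We write $\Pi_u$ for the orthogonal projection onto $u^\perp$ and $\hm^s$ for Hausdorff measure. A \emph{convex body} is a compact convex set with interior points. The convex bodies form a Baire space $\kk$ under the Hausdorff metric $d_H$. For $K\in\kk$, $v\neq0$ and $x\in K$ we set
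\[
F(K,v)=\{y\in K: y\cdot v=h_K(v)\},\qquad N(K,x)=\{w\in\mr^n: x\cdot w=h_K(w)\}.
\]
The face $F(K,v)$ is the subdifferential of $h_K$ at $v$, so it is a single point if and only if $h_K$ is differentiable at $v$. For standard facts about convex bodies we refer to \cite{Schneider}.

The \emph{shape} of a compact convex set $C\subset\mr^n$ with more than one point is
\[
[C]=(C-\operatorname{st}C)/\diam C,
\]
where $\operatorname{st}C$ is the Steiner point. It depends continuously on $C$ and is unchanged by translations and dilations. The set $\Sigma$ of all shapes is compact under $d_H$. Note that it contains sets of every dimension from $1$ to $n$.

For $u\in\sph$ and $0<t<h_K(u)+h_K(-u)$, the section \eqref{eq:sec} depends continuously on $(K,u,t)$. Following \cite{Feldman}, the \emph{tail} $T(K,u)\subset\Sigma$ is the set of accumulation points of $[K(u,t)]$ as $t\downarrow0$. It is compact and non-empty. The direction $u$ is \emph{boring} if $T(K,u)$ has only one element, and \emph{universal} if $T(K,u)$ contains every shape lying in $u^\perp$. We put
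\[
\omega(K)=\{u\in\sph: u\text{ is boring}\},\qquad \beta(K)=\bigcup_{u\in\omega(K)}F(K,u),
\]
and call the elements of $\beta(K)$ \emph{boring points}. By the Cauchy criterion $\omega(K)$ is a Borel set, and the limit shape is a Borel function on it.

We call $h_K(u)-y\cdot u$ the \emph{depth} of a point $y\in K$. Moving $y$ towards a fixed interior point of $K$, we see that
\begin{equation}\label{eq:push}
\dist(y,K(u,t))=O(t)\quad\text{uniformly for $y\in K$ of depth at most $t$.}
\end{equation}

\begin{lemma}\label{lem:face}
Let $K\in\kk$ and $u\in\sph$.
\begin{enumerate}
\item[(i)] If $F(K,u)$ has more than one point, then $T(K,u)=\{[F(K,u)]\}$.
\item[(ii)] If $u$ is an interior point of $N=N(K,x)$, then $u$ is boring. If in addition $u\cdot v>0$ for all $v\in N\setminus\{0\}$, then $T(K,u)=\{[N_u^\circ]\}$, where $N_u=\{w\in u^\perp: u+w\in N\}$ and the polar is taken in $u^\perp$.
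\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:push} and compactness, $K(u,t)\to F(K,u)$. This gives (i).

As $t\downarrow0$, the sets $(K-x)/t$ increase to a dense convex subset of the polar cone $N^\circ$. Hence the sets $(K(u,t)-x)/t$ increase to a dense subset of $N^\circ\cap\{y\cdot u=-1\}$. The latter set is compact because $u$ is interior to $N$, so it is their Hausdorff limit. Under the additional assumption $N$ is spanned by $u+N_u$, and the limit equals $N_u^\circ-u$.
\end{proof}

The next lemma is a form of the classical relation between the Dupin indicatrix and the Hessian of the support function. We need it along a sequence of scales.

\begin{lemma}\label{lem:quad}
Let $K\in\kk$ and $u\in\sph$, and let $R\neq0$ be a positive semidefinite operator on $u^\perp$. Let $s_k,t_k>0$ tend to $0$ and let $x_k\in\mr^n$. Suppose that
\[
\varphi_k(\xi):=\frac{h_K(u+s_k\xi)-h_K(u)-s_k\,x_k\cdot\xi}{t_k}\to\frac12\,\xi\cdot R\xi\qquad(\xi\in u^\perp).
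\]
Then $[K(u,t_k)]\to[R^{1/2}(B\cap u^\perp)]$.
\end{lemma}

\begin{proof}
Let $C_k=(s_k/t_k)\,\Pi_u(K(u,t_k)-x_k)$. Fix $\xi\in u^\perp$ and put $q=\xi\cdot R\xi$. By the minimax theorem,
\[
h_{K(u,t)}(\xi)=\inf_{\lambda\in\mr}\big(h_K(\xi+\lambda u)-\lambda(h_K(u)-t)\big).
\]
Substituting $\lambda=\nu/s_k$, we obtain $h_{C_k}(\xi)=\inf_{\nu\in\mr}g_k(\nu)$, where $g_k$ is convex on $\mr$ and
\[
g_k(\nu)=\nu\big(\varphi_k(\xi/\nu)+1\big)\to\frac q{2\nu}+\nu\qquad(\nu>0).
\]
By convexity this convergence is locally uniform on $(0,\infty)$.

If $q>0$, the limit function has a strict minimum in $(0,\infty)$, and convexity gives $h_{C_k}(\xi)\to\sqrt{2q}$. If $q=0$, we get $\limsup h_{C_k}(\pm\xi)\leq0$. Since $h_{C_k}(\xi)+h_{C_k}(-\xi)\geq0$, it follows that $h_{C_k}(\xi)\to0$. Thus $C_k\to\sqrt2R^{1/2}(B\cap u^\perp)$, and this set is not a point.
\end{proof}

\begin{ex}\label{ex:ell}
Let $E\not\subset u^\perp$ be an ellipsoid of dimension at least two, centred at $0$. Then $h_E^2$ is a quadratic form, and $h_{E\cap u^\perp}(\xi)=\min_\lambda h_E(\xi+\lambda u)$. Expanding the square root gives
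\begin{equation}\label{eq:ell}
h_E(u+\xi)=h_E(u)+\nabla h_E(u)\cdot\xi+\frac{h_{E\cap u^\perp}(\xi)^2}{2h_E(u)}+o(|\xi|^2).
\end{equation}
Now let $P\in\kk$ be a polytope for which $F(P,u)$ is a vertex. Then $h_P$ is linear near $u$, and Lemma \ref{lem:quad} shows that $T(P+\eps E,u)=\{[E\cap u^\perp]\}$ for every $\eps>0$.
\end{ex}

Finally, we recall the area measures. Let $p:\mr^n\to K$ be the nearest point map, and for $z\notin K$ let $u(z)=(z-p(z))/|z-p(z)|$. For a Borel set $\eta\subset\mr^n\times\sph$ and $\rho>0$ put
\[
M_\rho(\eta)=\{z: 0<\dist(z,K)\leq\rho,\ (p(z),u(z))\in\eta\}.
\]
The local Steiner formula \cite[Section 4.2]{Schneider} states that
\begin{equation}\label{eq:steiner}
\vol M_\rho(\eta)=\frac1n\sum_{j=0}^{n-1}\binom nj\rho^{\,n-j}\,\Theta_j(K,\eta).
\end{equation}
Here the $\Theta_j(K,\cdot)$ are finite positive measures, concentrated on the pairs $(x,u)$ with $x\in F(K,u)$. Their marginals on $\mr^n$ and on $\sph$ are the \emph{curvature measures} $C_j(K,\cdot)$ and the \emph{area measures} $S_j(K,\cdot)$. One has $S_0(K,\cdot)=\sigma$, and $S_1(K,\sph)$ is a positive multiple of the mean width of $K$. Directly from the definitions,
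\begin{equation}\label{eq:marg}
S_j(K,\omega(K))\leq C_j(K,\beta)\qquad\text{for every Borel set }\beta\supset\beta(K).
\end{equation}

The following lemma is known, see \cite{Firey} and \cite[Section 4.5]{Schneider}.

\begin{lemma}\label{lem:haus}
For $1\leq j\leq n-1$, the measure $C_j(K,\cdot)$ vanishes on $\hm^j$-null sets. The measure $S_1(K,\cdot)$ vanishes on $\hm^{n-2}$-null sets.
\end{lemma}

\begin{proof}
If $\beta$ is a ball of radius $r$, then $M_r(\beta\times\sph)$ has volume $O(r^n)$, so \eqref{eq:steiner} gives $C_j(K,\beta)=O(r^j)$. If $\omega$ is a spherical cap of radius $r\leq1$, then $M_{1/r}(\mr^n\times\omega)$ lies in a cylinder of radius $O(1)$ and length $O(1/r)$, so $S_1(K,\omega)=O(r^{n-2})$. Both claims follow by covering.
\end{proof}

\section{Main results}

No smoothness or strict convexity is assumed in the following theorem.

\begin{thm}\label{thm:main}
Let $K\in\kk$. For $S_1(K,\cdot)$-almost every $u\in\sph$, the shapes $[K(u,t)]$ converge as $t\downarrow0$, and the limit is an ellipsoid of dimension between $1$ and $n-1$. The limit is a segment for almost every $u$ with respect to the singular part of $S_1(K,\cdot)$ relative to $\sigma$.
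\end{thm}

For the absolutely continuous part of $S_1(K,\cdot)$, this can be deduced from Alexandrov's theorem applied to $h_K$. That part may be zero, however, so the main issue is the singular part. The appearance of segments there is related to a result of Alberti and Ambrosio \cite{AA}, by which the singular part of the Hessian of a convex function has rank one. We postpone the proof to Section 4 and first draw the consequence we are after.

\begin{cor}\label{cor:exist}
For every $K\in\kk$, the set $\omega(K)$ is dense in $\sph$, and
\[
\hm^{n-2}(\omega(K))>0,\qquad \hm^1(\beta(K))>0.
\]
In particular, there is no convex body all of whose boundary points are non-boring.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, $S_1(K,\omega(K))=S_1(K,\sph)>0$. The two inequalities now follow from Lemma \ref{lem:haus} and \eqref{eq:marg}. Theorem \ref{thm:main} also shows that the closure of $\omega(K)$ contains the support of $S_1(K,\cdot)$. A direction outside this support is an interior point of a normal cone of $K$ \cite[Theorem 4.5.3]{Schneider}, so it is boring by Lemma \ref{lem:face}.
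\end{proof}

This answers the question from \cite{Feldman}. In view of Lemma \ref{lem:face}(i), the essential case is that of a strictly convex body, where all sections shrink to points. For other bodies one could read the question more narrowly and ask for a boring direction $u$ such that $F(K,u)$ is a single point. Then the answer is different.

\begin{thm}\label{thm:ex}
There is a body $K\in\kk$ with the following property. Whenever $F(K,u)$ is a single point, $T(K,u)$ contains the shapes of all ellipsoids in $u^\perp$.
\end{thm}

The construction rests on the following approximation lemma.

\begin{lemma}\label{lem:whitney}
Let $h$ be a support function which is positive on $\sph$, and let $\Omega\neq\sph$ be open and dense in $\sph$. Suppose that
\begin{enumerate}
\item[$(*)$] $h$ is linear near each point of $\Omega$, and is not differentiable at any point of $\sph\setminus\Omega$.
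\end{enumerate}
Let $d(u)=\dist(u,\sph\setminus\Omega)$, let $E\in\kk$ be an ellipsoid centred at $0$, and let $\eta>0$. Then there are a support function $h'$ and an open dense set $\Omega'\subset\Omega$ which satisfy $(*)$ and
\begin{equation}\label{eq:whitney}
0\leq h+h_E-h'\leq\eta\, d^2\quad\text{on }\sph.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=h+h_E$. For $u\in\Omega$ and $w\in\sph\setminus\{u\}$ we have
\begin{equation}\label{eq:strict}
\nabla g(u)\cdot w<g(w).
\end{equation}
For $w=-u$ this holds because $g>0$. For other $w$, equality would make $g$ affine on the segment $[u,w]$. Then $h_E$ would be affine on a part of this segment, which is impossible.

Next we claim that
\[
\gamma(u)=\inf\{g(u)-\nabla g(w)\cdot u: w\in\Omega,\ |w-u|\geq d(u)/2\}
\]
is bounded away from $0$ on compact subsets of $\Omega$. Otherwise, passing to limits, we find $u\in\Omega$, $w\in\sph\setminus\{u\}$ and $y\in\partial g(w)$ with $y\cdot u=g(u)$. Then $y=\nabla g(u)$ and $y\cdot w=g(w)$, contrary to \eqref{eq:strict}.

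We can therefore choose a continuous function $\delta>0$ on $\Omega$ with $\delta\leq\min(\gamma,\eta d^2)$. For $w\in\Omega$, the set $U_w=\{u\in\Omega: g(u)-\nabla g(w)\cdot u<\delta(u)\}$ is an open neighbourhood of $w$. Cover each of the compact sets $\{2^{-i}\leq d\leq2^{1-i}\}$, $i\geq0$, by finitely many $U_w$ with $w$ in that set. The chosen points $w$ form a set $Z$ with no accumulation point in $\Omega$. Define
\[
h'(v)=\sup_{w\in Z}\nabla g(w)\cdot v .
\]
Then \eqref{eq:whitney} holds on $\Omega$, and by continuity on $\sph$.

Since $\delta\leq\gamma$, only the points $w$ with $|w-u|<d(u)/2$ matter for the supremum at $u\in\Omega$. So near each point of $\Omega$ the function $h'$ is a maximum of finitely many linear functions. Let $\Omega'$ be the set of points of $\Omega$ near which $h'$ is linear. It is open and dense, and $h'$ is not differentiable at any point of $\Omega\setminus\Omega'$. At a point of $\sph\setminus\Omega$, the function $g-h'$ is differentiable by \eqref{eq:whitney}, while $g$ is not. Hence $h'$ is not differentiable there either.
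\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Take a countable dense family of ellipsoids in $\kk$ centred at $0$, and list it as $E_0,E_1,\dots$ so that each member occurs infinitely often. Choose a decreasing sequence $\eps_k\in(0,1]$ with
\[
\eps_k\|h_{E_k}\|_{C^2}\leq2^{-k}\eps_{k-1}\qquad(k\geq1),
\]
the norm being taken on $\{1/2\leq|v|\leq2\}$. Put $\eta_k=8^{-k-1}\eps_k$.

Let $h_0$ be the support function of $[-1,1]^n$, and let $\Omega_0$ be the set of unit vectors with no zero coordinate. Given $h_k$ and $\Omega_k$, with distance function $d_k$, we apply Lemma \ref{lem:whitney} with $\eps_kE_k$ and $\eta_k$ to obtain $h_{k+1}$ and $\Omega_{k+1}$. This is always possible, since $h_k\geq1-4\sum_j\eta_j\geq3/7$ on $\sph$. The functions $h_k$ converge uniformly on $\sph$ to the support function of a body $K\in\kk$. As $d_k$ decreases with $k$, we have for every $k$
\begin{equation}\label{eq:decomp}
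h_K=h_k+\sum_{j\geq k}\eps_jh_{E_j}-r_k,\qquad0\leq r_k\leq2\eta_kd_k^2\quad\text{on }\sph.
\end{equation}

If $u\notin\Omega_k$, then $r_k$ and the sum in \eqref{eq:decomp} are differentiable at $u$, so $h_K$ is not. Hence, if $F(K,u)$ is a single point, then $u\in\Omega_k$ for all $k$. For such a $u$ we apply Lemma \ref{lem:quad} with
\[
s_k=2^{-k}d_k(u),\qquad t_k=\eps_ks_k^2,\qquad x_k=\nabla\Big(h_k+\sum_{j\geq k}\eps_jh_{E_j}\Big)(u),
\]
along a subsequence on which $E_k$ equals a fixed ellipsoid $E$.

Fix $\xi\in u^\perp$ and consider the contributions of the terms in \eqref{eq:decomp} to $\varphi_k(\xi)$. The function $h_k$ is linear on the cone over $\{w\in\sph:|w-u|<d_k(u)\}$, so it contributes nothing for large $k$. By Taylor's formula, the terms with $j>k$ contribute $O(2^{-k})$. The remainder $r_k$ contributes $O(\eta_kd_k(u)^2/t_k)=O(2^{-k})$. By \eqref{eq:ell} we conclude that $\varphi_k(\xi)\to h_{E\cap u^\perp}(\xi)^2/(2h_E(u))$. Thus $[E\cap u^\perp]\in T(K,u)$. The theorem follows because $T(K,u)$ is closed.
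\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We fix $K\in\kk$. The nearest point map $p$ is Lipschitz, so by Rademacher's theorem it is differentiable almost everywhere. Let $z\notin K$ be a point of differentiability, and write
\begin{equation}\label{eq:setup}
x=p(z),\qquad v=z-x,\qquad u=v/|v|,\qquad A=Dp(z).
\end{equation}
Both $p$ and $\operatorname{id}-p$ are gradients of convex functions, namely of $\frac12(|\cdot|^2-\dist(\cdot,K)^2)$ and $\frac12\dist(\cdot,K)^2$. Hence $A$ is symmetric and $0\leq A\leq I$. Moreover $Av=0$, since $p$ is constant on the ray from $x$ through $z$. We denote the eigenvalues of $A$ on $u^\perp$ by $a_1,\dots,a_{n-1}\in[0,1]$.

\begin{rem}
Obtaining second order information from the first derivative of such a Lipschitz map is a known device, see Mignot \cite{Mignot} and \cite{AA}. The numbers $(1-a_i)/(|v|a_i)\in[0,\infty]$ are the generalized principal curvatures, and formula \eqref{eq:S1} below is a case of the integral representation of Z\"ahle \cite{Zaehle}. An eigenvalue $1$ thus corresponds to zero curvature, and an eigenvalue $0$ to infinite curvature.
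\end{rem}

The key step is to show that one direction of zero curvature, and any number of directions of infinite curvature short of all, still allow the shapes to converge.

\begin{prop}\label{prop:key}
In the situation of \eqref{eq:setup} the following holds.
\begin{enumerate}
\item[(i)] If $A\neq0$ and $1$ is not an eigenvalue of $A$, then $[K(u,t)]$ converges to an ellipsoid.
\item[(ii)] If $1$ is a simple eigenvalue of $A$, then $[K(u,t)]$ converges to a segment.
\end{enumerate}
\end{prop}

Before proving this, we check that these two cases carry all of the first area measure.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega\subset\sph$ be a Borel set and write $M_\rho=M_\rho(\mr^n\times\omega)$. The map $z\mapsto p(z)+\rho(z-p(z))$ is a Lipschitz bijection of $M_1$ onto $M_\rho$, with derivative $A+\rho(I-A)$. By the area formula,
\[
\vol M_\rho=\int_{M_1}\rho\prod_{i=1}^{n-1}\big(a_i+\rho(1-a_i)\big)\,dz\qquad(\rho>0).
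\]
Comparing the coefficients of $\rho^{n-1}$ and $\rho^n$ with those in \eqref{eq:steiner}, we obtain
\begin{equation}\label{eq:S1}
S_1(K,\omega)=\int_{M_1}\sum_ia_i\prod_{j\neq i}(1-a_j)\,dz,\qquad
\sigma(\omega)=n\int_{M_1}\prod_i(1-a_i)\,dz.
\end{equation}
The first integrand is non-zero precisely in cases (i) and (ii) of Proposition \ref{prop:key}. So if $\omega$ is the Borel set of directions in which the shapes do not converge to an ellipsoid, then this integrand vanishes almost everywhere on $M_1$. Hence $S_1(K,\omega)=0$.

Now let $\omega$ be a Borel set with $\sigma(\omega)=0$ which contains no direction where the shapes converge to a segment. Then case (ii) does not occur on $M_1$. By the second formula in \eqref{eq:S1}, case (i) occurs only on a null set. So again $S_1(K,\omega)=0$, which proves the statement about the singular part.
\end{proof}

For the proof of the proposition we need three lemmas, all in the situation of \eqref{eq:setup}. We will repeatedly use that $p(y+w)=y$ whenever $y\in K$ and $w\in N(K,y)$, and that $\zeta-p(\zeta)\in N(K,p(\zeta))$ for all $\zeta$.

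\begin{lemma}\label{lem:a}
If $x+y\in F(K,u)$, then $Ay=y$.
\end{lemma}

\begin{proof}
For $0\leq s\leq1$ we have $x+sy\in F(K,u)$, so $p(z+sy)=x+sy$. Now differentiate at $s=0$.
\end{proof}

The second lemma says that points of small depth give approximate eigenvectors.

\begin{lemma}\label{lem:b}
If $x+y\in K(u,t)$, then
\[
|(I-A)y|\leq\sqrt{|v|t}+o(|y|)\qquad(y\to0),
\]
where the error term does not depend on $t$.
\end{lemma}

\begin{proof}
Let $y'=p(z+y)-x=Ay+o(|y|)$. The vector $v+y-y'$ is an outer normal at $x+y'$, and $x+y\in K$. Hence $(v+y-y')\cdot(y-y')\leq0$. Since $v\cdot y'\leq0$, this gives
\[
|y-y'|^2\leq v\cdot y'-v\cdot y\leq|v|t.\qedhere
\]
\end{proof}

Conversely, along a true eigenvector the sections are much longer than $\sqrt t$.

\begin{lemma}\label{lem:c}
If $Ae=e$, then $K(u,t)-x$ contains a point of the form $\sqrt t\,e+o(\sqrt t)$ as $t\downarrow0$.
\end{lemma}

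\begin{proof}
Let $y=p(z+\sqrt t\,e)-x$ and $w=\sqrt t\,e-y$, so that $w=o(\sqrt t)$. The vector $v+w$ is an outer normal at $x+y$, and $x\in K$. Hence $(v+w)\cdot y\geq0$, that is, $-v\cdot y\leq w\cdot y=o(t)$. So for small $t$ the depth of $x+y$ is at most $t$, and the claim follows from \eqref{eq:push}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
(i) By Lemma \ref{lem:a} we have $F(K,u)=\{x\}$. Let $w$ be small and $x+y\in F(K,v+w)$. Then $y\to0$ as $w\to0$, and $p(z+y+w)=x+y$. Therefore $y=A(y+w)+o(|y|+|w|)$. Since $I-A$ is invertible, it follows that
\[
y=Rw+o(|w|),\qquad R=(I-A)^{-1}A.
\]
This holds for every subgradient $x+y$ of $h_K$ at $v+w$. Integrating along segments, we obtain
\[
h_K(v+w)=h_K(v)+x\cdot w+\tfrac12\,w\cdot Rw+o(|w|^2).
\]
By homogeneity the same expansion holds at $u$, with $|v|R$ in place of $R$. As $R\neq0$ and $Ru=0$, Lemma \ref{lem:quad} applies to every sequence $t_k\downarrow0$, with $s_k=\sqrt{t_k}$. It gives the limit $[R^{1/2}(B\cap u^\perp)]$.

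(ii) Let $e$ be a unit vector with $Ae=e$. If $F(K,u)\neq\{x\}$, then this face is a segment by Lemma \ref{lem:a}, and Lemma \ref{lem:face}(i) applies. So suppose that $F(K,u)=\{x\}$. Then the sets $C_t=K(u,t)-x$ shrink to $\{0\}$. Let $l(t)$ be the length of the interval $\{y\cdot e:y\in C_t\}$, and let $b(t)=\max\{|\Pi_ey|:y\in C_t\}$.

We apply Lemma \ref{lem:c} to the vectors $\pm me$ with $m$ arbitrarily large. This shows that the interval contains $0$ for small $t$, and that $\sqrt t=o(l(t))$. In particular, $|y|\leq l(t)+b(t)$ on $C_t$. Since $I-A$ is invertible on $e^\perp$, Lemma \ref{lem:b} now yields
\[
b(t)\leq O(\sqrt t)+o\big(l(t)+b(t)\big).
\]
Hence $b(t)=o(l(t))$, and $[C_t]$ converges to the segment from $-e/2$ to $e/2$.
\end{proof}

\section{Typical convex bodies}

A property holds for a \emph{typical} body if it holds outside a meagre subset of $\kk$. Recall that a typical body is smooth and strictly convex \cite[Section 2.7]{Schneider}. Our first result shows that Theorem \ref{thm:main} and Corollary \ref{cor:exist} are sharp.

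\begin{thm}\label{thm:dim}
A typical body $K\in\kk$ has the following properties.
\begin{enumerate}
\item[(i)] The set $\omega(K)$ has Hausdorff dimension $n-2$.
\item[(ii)] The set $\beta(K)$ has Hausdorff dimension $1$.
\item[(iii)] For every $u\in\sph$, the tail $T(K,u)$ contains a shape of dimension at most $n-2$. In particular, the limit in every boring direction is degenerate.
\end{enumerate}
\end{thm}

All category arguments will follow one scheme. A \emph{test} is a pair $\tau=(O,k)$, where $O\subset\sph\times\Sigma$ is open and $k\in\mn$. A direction $u$ \emph{passes} the test for $K$ if $(u,[K(u,t)])\in O$ for some $t$ with $0<t<\min(1/k,h_K(u)+h_K(-u))$. Let $X_\tau(K)$ be the set of directions which do not pass, and let
\[
Y_\tau(K)=\bigcup_{u\in X_\tau(K)}F(K,u).
\]
The continuity of the sections and the compactness of $\sph$ and $\Sigma$ give the following three facts.
\begin{enumerate}
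\item[(T1)] The sets $\{(K,u):u\in X_\tau(K)\}$ and $\{(K,x):x\in Y_\tau(K)\}$ are closed.
\item[(T2)] If $(u,C)\in O$ for some $C\in T(K,u)$, then $u$ passes $(O,k)$ for every $k$.
\item[(T3)] If $u$ passes $(O,k)$ for every $k$, then $(u,C)\in\overline O$ for some $C\in T(K,u)$.
\end{enumerate}

\begin{lemma}\label{lem:baire}
Let $\tau$ be a test and $s>0$. If one of the properties
\[
\hm^s(X_\tau(K))=0,\qquad\hm^s(Y_\tau(K))=0,\qquad X_\tau(K)=\emptyset
\]
holds for a dense set of bodies, then it holds for a typical body.
\end{lemma}

\begin{proof}
By (T1), an open set which contains $X_\tau(K)$ also contains $X_\tau(K')$ for all $K'$ near $K$. So the third property is open. For the same reason, the bodies for which $X_\tau(K)$ can be covered by open balls with radii $r_i$ satisfying $\sum r_i^s<1/m$ form an open set. Under the first assumption this set is dense, and we intersect over $m\in\mn$. The argument for $Y_\tau$ is the same.
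\end{proof}

For part (iii) we also need polytopes with thin facets. Call a simplex \emph{$\eta$-thin} if one of its edges is shorter than $\eta$ times its diameter.

\begin{lemma}\label{lem:thin}
For every $\eta>0$, the simplicial polytopes all of whose facets are $\eta$-thin are dense in $\kk$.
\end{lemma}

\begin{proof}
Let $P$ be a simplicial polytope and $[a,b]$ an edge. The stellar subdivision of $P$ at this edge can be realized by adding a vertex $c$ arbitrarily close to $(a+b)/2$, see \cite{ES}. Each facet containing $[a,b]$ is then replaced by two facets, in which $c$ takes the place of $a$ or of $b$. The other facets and edges are kept.

Repeating this, we replace $[a,b]$ by a chain of arbitrarily short edges, arbitrarily close to $[a,b]$. Every new facet contains one of these edges. As $n\geq3$, it also contains a vertex of $P$ other than $a$ and $b$, and such vertices have a positive distance from $[a,b]$. So all new facets can be made $\eta$-thin.

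We do this successively for all edges of the original polytope. At each step only $\eta$-thin facets are created, and at the end no original facet is left. The total change of $P$ is as small as we like, and simplicial polytopes are dense in $\kk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
The lower bounds in (i) and (ii) are contained in Corollary \ref{cor:exist}. For $\Sigma'\subset\Sigma$ we write $O(\Sigma',\delta)$ for the product of $\sph$ with the open $\delta$-neighbourhood of $\Sigma'$.

(i) Let $E\in\kk$ be an ellipsoid centred at $0$, let $\delta>0$, and let
\[
O=\{(u,C):d_H(C,[E\cap u^\perp])<\delta\}.
\]
The bodies $P+\eps E$, with $P$ a polytope, are dense in $\kk$. By Example \ref{ex:ell} and (T2), the set $X_{(O,k)}(P+\eps E)$ contains only directions orthogonal to an edge of $P$. So it has dimension at most $n-2$. By Lemma \ref{lem:baire}, the same bound holds for $X_{(O,k)}(K)$ when $K$ is typical.

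Now let $E$ run through a countable dense family, and let $k$ and $1/\delta$ run through $\mn$. By (T3), for all $u$ outside a set of dimension at most $n-2$, the tail $T(K,u)$ contains the shapes of all ellipsoids in $u^\perp$. Such directions are not boring.

(ii) Let $\Sigma_1$ be the set of shapes which are convex hulls of at most $n$ points. Let $\Sigma_2$ be the set of shapes which contain a two-dimensional circular disc of diameter $1$. Both sets are compact. They are disjoint, because only finitely many pairs of points of a polytope realize its diameter. Choose $\delta>0$ such that the sets $O_i=O(\Sigma_i,\delta)$, $i=1,2$, have disjoint closures. By (T3),
\[
\beta(K)\subset\bigcup_{k}\big(Y_{(O_1,k)}(K)\cup Y_{(O_2,k)}(K)\big).
\]
By Lemma \ref{lem:baire}, it suffices to show that each set on the right has dimension at most $1$ for a dense set of bodies. For $O_1$ we take the simplicial polytopes $P$. By Lemma \ref{lem:face}(i), the set $Y_{(O_1,k)}(P)$ consists of vertices.

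For $O_2$ we start from an arbitrary polytope, which after a translation has the form $\{x:b_i\cdot x\leq1,\ i=1,\dots,m\}$. As $\eps\downarrow0$, it is the limit of
\[
K=\{x:b_i\cdot x+\eps|x|^2\leq1,\ i=1,\dots,m\},
\]
which is an intersection of balls containing $0$ in their interiors. Let $x\in\partial K$, and let $J$ be the set of indices $i$ for which equality holds at $x$. Put
\[
L=\{y:b_i\cdot y=b_j\cdot y\text{ for all }i,j\in J\},\qquad\Gamma=\{y\in L:b_i\cdot y+\eps|y|^2=1\text{ for }i\in J\}.
\]
Then $\Gamma$ is a round sphere of dimension $\dim L-1$ through $x$. So the points $x$ with $\dim L\leq2$ lie on finitely many circles.

Suppose that $\dim L\geq3$, and let $u\in N(K,x)\cap\sph$. Then $u=\sum_{i\in J}\lambda_i(b_i+2\eps x)$ with $\lambda_i\geq0$. Put $\Lambda=\sum\lambda_i$. If $x+y\in K$, then $(b_i+2\eps x)\cdot y+\eps|y|^2\leq0$ for $i\in J$, and hence
\[
-u\cdot y\geq\Lambda\eps|y|^2,
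\]
with equality if $x+y\in\Gamma$. Moreover, all points of $\Gamma$ near $x$ belong to $K$. Let $t$ be small and $r=\sqrt{t/(\Lambda\eps)}$. Then $K(u,t)$ lies in $x+rB$ and contains $\Gamma\cap(x+r\sph)$. The latter set is a round sphere of dimension $\dim L-2\geq1$ and radius $(1+o(1))r$. It follows that $T(K,u)\subset\Sigma_2$. Since $u$ was an arbitrary unit normal at $x$, (T2) gives $x\notin Y_{(O_2,k)}(K)$.

(iii) Let $\Sigma_3$ be the compact set of shapes of dimension at most $n-2$, and let $O=O(\Sigma_3,\delta)$. By Lemma \ref{lem:baire} and (T3), it suffices to find, for every $\delta>0$, a dense set of bodies for which all directions pass the tests $(O,k)$.

An $\eta$-thin facet of diameter $D$ is within $\eta D$ of a simplex of dimension $n-2$. So by Lemma \ref{lem:thin} there is a dense set of polytopes $P$ such that every proper face of $P$, other than a vertex, has its shape within $\delta/2$ of $\Sigma_3$. Let $E$ be a two-dimensional ellipse centred at $0$ whose shape is within $\delta/2$ of a segment, and let $K=P+\eps E$. Then $F(K,u)=F(P,u)+\eps F(E,u)$, and there are three cases.
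\begin{itemize}
\item If $F(P,u)$ is not a vertex, then $\dist([F(K,u)],\Sigma_3)<\delta$ once $\eps$ is small. This holds uniformly in $u$, since $P$ has finitely many faces.
\item If $F(P,u)$ is a vertex and $E\subset u^\perp$, then $[F(K,u)]=[E]$.
\item If $F(P,u)$ is a vertex and $E\not\subset u^\perp$, then by Example \ref{ex:ell} the tail consists of a segment.
\end{itemize}
In all cases $u$ passes, by Lemma \ref{lem:face}(i) and (T2).
\end{proof}

\begin{cor}
For a typical body, $S_j(K,\omega(K))=0$ for every $j\in\{0,\dots,n-1\}$ other than $j=1$.
\end{cor}

\begin{proof}
For $j=0$ this follows from Theorem \ref{thm:dim}(i). For $j\geq2$ it follows from Theorem \ref{thm:dim}(ii), Lemma \ref{lem:haus} and \eqref{eq:marg}.
\end{proof}

Our last theorem improves the dense sets of universal points found in \cite{BS} and \cite{Feldman} to sets of full measure.

\begin{thm}\label{thm:univ}
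For a typical body $K\in\kk$ the following holds.
\begin{enumerate}
\item[(i)] At $\hm^{n-1}$-almost every point of $\partial K$, the normal direction is universal.
\item[(ii)] $\sigma$-almost every direction is universal.
\end{enumerate}
\end{thm}

We will only be able to prescribe the shape on a fixed fraction of the boundary, or of the sphere, at a time. The next lemma shows that this is enough.

\begin{lemma}\label{lem:boost}
Let $\mathcal U\subset\kk$ and $G\subset\mathcal U\times\sph$ be open, and let $G(K)=\{\theta:(K,\theta)\in G\}$. Suppose that there is $c>0$ such that, for every open $W\subset\sph$, the bodies with $\sigma(G(K)\cap W)\geq c\,\sigma(W)$ are dense in $\mathcal U$. Then $\sigma(G(K))=\sigma(\sph)$ for all $K$ outside a meagre subset of $\mathcal U$.
\end{lemma}

\begin{proof}
A compact subset of $G(K)$ lies in $G(K')$ for all $K'$ near $K$. Hence $K\mapsto\sigma(G(K))$ is lower semicontinuous. It therefore suffices to show that its supremum $m$ over any non-empty open set $\mathcal V\subset\mathcal U$ equals $\sigma(\sph)$.

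Given $\eps>0$, choose $K\in\mathcal V$ and a compact set $Q\subset G(K)$ with $\sigma(Q)>m-\eps$. By the assumption for $W=\sph\setminus Q$, there is $K'\in\mathcal V$ with $Q\subset G(K')$ and
\[
m\geq\sigma(G(K'))\geq\sigma(Q)+c\,\sigma(W)\geq m-\eps+c\,(\sigma(\sph)-m).
\]
Letting $\eps\to0$ gives $m=\sigma(\sph)$.
\end{proof}

The shapes will be inserted by means of the following functions.

\begin{lemma}\label{lem:cells}
Let $a\in\sph$, let $Z\neq\emptyset$ be a finite subset of a unit cubic lattice in $a^\perp$, and let $C\subset\frac14B\cap a^\perp$ be non-empty, compact and convex. Then there is a function $\psi$ on $a^\perp$, the maximum of a compact family of affine functions, such that for each $z\in Z$
\[
\psi(y)\geq2z\cdot y-|z|^2,\quad\text{with equality if and only if }y\in z+C.
\]
\end{lemma}

\begin{proof}
For $\kappa>0$ let
\[
\psi(y)=\max_{z\in Z}\big(2z\cdot y-|z|^2+\kappa\dist(y,z+C)\big).
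\]
This has the required form, since $\dist(y,C)=\max_{|b|\leq1}(b\cdot y-h_C(b))$. The inequality is clear, and it is strict outside $z+C$. If $y\in z+C$ and $z'\in Z\setminus\{z\}$, then
\[
(2z\cdot y-|z|^2)-(2z'\cdot y-|z'|^2)=|y-z'|^2-|y-z|^2\geq\tfrac9{16}-\tfrac1{16}.
\]
So for small $\kappa$ we have equality on $z+C$.
\end{proof}

We will also use the following standard fact about periodic sets. If $C$ is as in the lemma and $z$ runs through the whole lattice, then as $r\downarrow0$
\begin{equation}\label{eq:equi}
\mathbf 1_{\bigcup_zr(z+C)}\to\vol_{n-1}(C)\quad\text{weakly$^*$ in }L^\infty(a^\perp).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Fix $\delta>0$, $k\in\mn$ and a body $D\in\kk$ with $0$ in its interior. Put $D_u=\Pi_uD$, and consider the test $\tau=(O,k)$ with
\[
O=\{(u,C):d_H(C,[D_u])<\delta\}.
\]
It suffices to show that $\hm^{n-1}(Y_\tau(K))=0$ and $\sigma(X_\tau(K))=0$ for a typical $K$. Indeed, let $D$ run through a countable dense family, and let $k$ and $1/\delta$ run through $\mn$. For each $u$ the shapes $[D_u]$ are then dense among the shapes in $u^\perp$. So by (T3), a direction which passes all these tests is universal.

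Choose $\lambda>0$ such that $\lambda D_u$ and $\lambda D_u^\circ$ lie in $\frac14B$ for all $u$, the polar being taken in $u^\perp$. All these sets contain $\rho B\cap u^\perp$ for some fixed $\rho>0$. In particular, their $(n-1)$-volumes are at least some $c_0>0$.

(i) The space $\kk$ is covered by countably many translates of the open set $\mathcal U$ of bodies with $0$ in the interior, so we may work in $\mathcal U$. Let $G(K)$ be the set of $\theta\in\sph$ for which the boundary point of $K$ on the ray through $\theta$ is not in $Y_\tau(K)$. By (T1) this defines an open set $G$. The radial projection of $\partial K$ onto $\sph$ is bi-Lipschitz, so we only have to verify the assumption of Lemma \ref{lem:boost}.

Let $W\neq\emptyset$ be open, and let $P\in\mathcal U$ be a polytope with facets $F_i$ and outer unit normals $\nu_i$. Put $C_i=\lambda D_{\nu_i}$. For small $r>0$, let $Z_i$ be the set of those points $z$ of a fixed unit cubic lattice in $\nu_i^\perp$ for which the cell $r(z+C_i)$ lies in the relative interior of $\Pi_{\nu_i}F_i$. Consider the parts of the facets $F_i$ which lie above these cells. By \eqref{eq:equi} we can fix $r$ so that their radial projections meet $W$ in a set of measure greater than $\frac12c_0\,\sigma(W)$.

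Let $\psi_i$ be the function which Lemma \ref{lem:cells} associates with $Z_i$ and $C_i$, and let
\[
K_\eps=\{x:x\cdot\nu_i+\eps\psi_i(\Pi_{\nu_i}x/r)\leq h_P(\nu_i)\text{ for all }i\}.
\]
The functions $\psi_i$ are convex and Lipschitz, so $K_\eps$ is a convex body for small $\eps$, and $K_\eps\to P$ as $\eps\downarrow0$.

For $z\in Z_i$, consider the points above the cell $r(z+C_i)$ at which the $i$-th inequality is an equality. For small $\eps$ they satisfy the other inequalities strictly. By Lemma \ref{lem:cells} they then form the whole intersection of $K_\eps$ with the supporting hyperplane
\[
x\cdot\nu_i+\eps(2z\cdot x/r-|z|^2)=h_P(\nu_i).
\]
As $\eps\downarrow0$, this facet of $K_\eps$ converges to the part of $F_i$ above the cell. So its shape tends to $[D_{\nu_i}]$, and its normal tends to $\nu_i$. By Lemma \ref{lem:face}(i) and (T2), its normal passes $\tau$ for small $\eps$. The relative interior points of the facet have no other unit normal, so they are not in $Y_\tau(K_\eps)$. There are only finitely many cells, and we conclude that $\sigma(G(K_\eps)\cap W)\geq\frac12c_0\,\sigma(W)$ for small $\eps$.

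(ii) This time we apply Lemma \ref{lem:boost} with $\mathcal U=\kk$ and $G(K)=\sph\setminus X_\tau(K)$, and we prescribe normal cones instead of facets. Put $C_a=\lambda D_a^\circ$ for $a\in\sph$. We first claim that there is $\eta\in(0,1)$ with the following property.
\begin{enumerate}
\item[$(**)$] Let $a\in\sph$, $w\in\eta B\cap a^\perp$ and $0<r\leq\eta$, and suppose that the cone $N$ spanned by $a+w+rC_a$ is a normal cone of a body $K$. Then every unit vector $u$ in the cone spanned by $a+w+r\eta C_a$ passes $\tau$ for $K$.
\end{enumerate}
To see this, let $u$ be a positive multiple of $a+w+ry$ with $y\in\eta C_a$. Then $u$ is interior to $N$, and for small $\eta$ it makes an acute angle with every non-zero vector of $N$. In the notation of Lemma \ref{lem:face}(ii),
\[
\frac1rN_u=\Big\{\frac{\Pi_u(q-y)}{(a+w+rq)\cdot u}:q\in C_a\Big\}.
\]
As $\eta\to0$, both $|u-a|$ and $d_H(N_u/r,C_a)$ tend to $0$, uniformly in all the data. Since $\rho B\cap a^\perp\subset C_a\subset\frac14B$, the same is true of $d_H([N_u^\circ],[D_u])$. Now $(**)$ follows from Lemma \ref{lem:face}(ii) and (T2).

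Let $W\neq\emptyset$ be open. Let $P$ be a polytope such that, for each vertex $x$, the cone $N(P,x)$ lies in the cone spanned by $a_x+(\eta B\cap a_x^\perp)$ for some $a_x\in\sph$. Such polytopes are dense in $\kk$, because we can add to any polytope a small multiple of one whose normal cones are all narrow.

For small $r\in(0,\eta]$, let $Z_x$ be the set of those points $z$ of a fixed unit cubic lattice in $a_x^\perp$ for which $a_x+r(z+C_{a_x})$ lies in the interior of $N(P,x)$. Note that $|rz|\leq\eta$ for these $z$. Let $N_{x,z}$ and $N'_{x,z}$ be the cones spanned by $a_x+r(z+C_{a_x})$ and by $a_x+r(z+\eta C_{a_x})$. By \eqref{eq:equi} we can fix $r$ so that
\begin{equation}\label{eq:frac}
\sigma\Big(W\cap\bigcup_{x,z}N'_{x,z}\Big)\geq\tfrac12\,c_0\,\eta^{n-1}\sigma(W).
\end{equation}

Let $\psi_x$ be the function which Lemma \ref{lem:cells} associates with $Z_x$ and $C_{a_x}$. As it is the maximum of a compact family of affine functions, there is a compact convex set $L_x$ with $h_{L_x}(a_x+w)=\psi_x(w/r)$ for all $w\in a_x^\perp$. Put
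\[
K_\eps=\conv\bigcup_x\,(x+\eps L_x),
\]
so that $K_\eps\to P$ as $\eps\downarrow0$. For small $\eps$ we have $h_{K_\eps}(v)=x\cdot v+\eps h_{L_x}(v)$ on a neighbourhood of $N_{x,z}\setminus\{0\}$. By Lemma \ref{lem:cells}, on this neighbourhood $h_{K_\eps}$ dominates a linear function and agrees with it exactly on $N_{x,z}$. By convexity the same holds on all of $\mr^n$, which means that $N_{x,z}$ is a normal cone of $K_\eps$.

By $(**)$, all unit vectors in the cones $N'_{x,z}$ belong to $G(K_\eps)$. So \eqref{eq:frac} gives the assumption of Lemma \ref{lem:boost} with $c=\frac12c_0\eta^{n-1}$, and the proof is complete.
\end{proof}

\begin{rem}
The exceptional sets in Theorem \ref{thm:univ} are contained in countable unions of compact null sets. So on a typical body the universal points and directions are residual as well as of full measure.
\end{rem}

\begin{question}
By Corollary \ref{cor:exist} and Theorem \ref{thm:univ}, the non-universal boundary points of a typical body form an $\hm^{n-1}$-null set of dimension at least $1$. What is its exact dimension?
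\end{question}

\end{document}
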